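\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Smooth Compactification of Asymptotically Autonomous Systems:
Necessary and Sufficient Conditions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine which asymptotically autonomous ODEs admit a $C^k$-smooth compactification of time, for every $1\le k\le\infty$. A $C^1$-smooth compactification exists if and only if the maxima of the speed of the vector field over unit time intervals are summable. This replaces the sufficient condition of Wieczorek, Xie and Jones by an exact one. For $k\ge2$, the exact condition is that the time axis can be covered by intervals of finite total cost, where the cost is computed using either time or a component of the vector field as a local coordinate. It follows that a $C^\infty$-smooth compactification exists as soon as there is one of each finite order. As applications, we show that a monotone envelope $a$ for the $k$-th derivative of an input guarantees a $C^k$-smooth compactification precisely when $a^{1/k}$ is integrable, and we find the exact thresholds for damped oscillations and pulse trains.

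\vspace{5mm}
\noindent
Keywords: asymptotically autonomous systems, compactification, smooth reparametrisation, direct Riemann integrability.

\tableofcontents

\section{Introduction}

Consider a {\em nonautonomous} differential equation
\begin{equation}
\label{eq:ode}
\dot x=F(x,t),
\end{equation}
where $t\in\R$ and $x$ lies in an open set $U\subseteq\R^N$. The leading case is
\begin{equation}
\label{eq:input}
F(x,t)=f(x,\Gamma(t)),
\end{equation}
with an input $\Gamma(t)\in\R^d$ that has limits $\Gamma^\pm$ as $t\to\pm\infty$. Such inputs are called {\em bi-asymptotically constant}, and the system is then asymptotically autonomous~\cite{Markus}. One can replace $t$ by a bounded variable $s=g(t)$ and attach the two limit systems at the ends of the $s$-interval. This device has been used for radial solutions of elliptic equations~\cite{JK}, stability of travelling waves~\cite{AGJ} and rate-induced tipping~\cite{WXA}. It gives access to invariant manifold and bifurcation theory provided that the resulting vector field is smooth up to the boundary. The question is when $g$ can be chosen to achieve this.

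The general framework is due to Wieczorek, Xie and Jones~\cite{WXJ}. Their existence theorem~\cite[Th.2.2]{WXJ} gives a $C^1$-smooth compactification for every {\em normal} input. This means that, for some $p$, the ratio of $\dot\Gamma(t)$ to the derivative of $1/\ln_p|t|$ has finite limits at $\pm\infty$, where $\ln_p$ is the $p$-fold iterated logarithm. Chen and Duan derived conditions for a {\em given} $g$ to produce a $C^k$-smooth system~\cite[Th.2.1]{CD}, and obtained a sufficient existence criterion by applying them to the same iterated logarithms~\cite[Prop.2.1]{CD}. In the opposite direction, Behtash, Kamata and Martinez~\cite[Prop.II.5]{BKM} observed that integrability of $\partial_tF$ in time is necessary. Neither of the sufficient conditions is necessary, and the necessary one is not sufficient. In Theorems~\ref{th:C1} and~\ref{th:Ck} we close this gap at every order of smoothness.

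The problem is related to that of finding a smooth parametrisation of a given curve. That problem was solved in terms of fractional variations by Laczkovich and Preiss~\cite{LP} and Lebedev~\cite{Leb} for scalar functions, and by Duda and Zaj\'\i\v{c}ek~\cite{DZ} for vector-valued curves and $k=2$. From these works we take the principle that an oscillation of size $a$ needs a parameter interval of length about $a^{1/k}$. Our problem has a further constraint: the speed $\dot s$ must itself be a $C^k$-smooth function of $s$. This changes the answer, as Corollary~\ref{cor:pulses} shows.

\subsection{The Basic Setting}

Fix $1\le k\le\infty$. We use the maximum norm $|\cdot|$ for vectors, and assume the following throughout.
\begin{asmp}
\label{asmp:F}
The vector field $F:U\times\R\to\R^N$ is $C^k$-smooth. There are $C^k$-smooth vector fields $F^\pm$ on $U$ such that $\partial_x^\alpha F(\cdot,t)\to\partial_x^\alpha F^\pm$ locally uniformly as $t\to\pm\infty$, for all $|\alpha|\le k$.
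\end{asmp}
\noindent
No rate of convergence is imposed. The assumption holds for~\eqref{eq:input} if $\Gamma$ is $C^k$-smooth and bi-asymptotically constant, and $f$ is $C^k$-smooth on $U\times W$ for an open set $W\supset\overline{\Gamma(\R)}$.

As in~\cite{WXJ}, a {\em coordinate transformation} is a $C^2$-smooth map $g:\R\to(-1,1)$ with $\dot g>0$, such that $g(t)\to\pm1$ and $\dot g(t)\to0$ as $t\to\pm\infty$. With $h=g^{-1}$, the {\em compactified system} on $U\times[-1,1]$ is
\begin{equation}
\label{eq:comp}
\dot x=\tilde F(x,s),\qquad \dot s=\gamma(s),
\end{equation}
where $\tilde F(x,s)=F(x,h(s))$ and $\gamma(s)=\dot g(h(s))$ for $|s|<1$, while $\tilde F(\cdot,\pm1)=F^\pm$ and $\gamma(\pm1)=0$.

\begin{defn}
System~\eqref{eq:ode} is {\em $C^k$-compactifiable} if some coordinate transformation makes~\eqref{eq:comp} $C^k$-smooth on $U\times[-1,1]$. The compactification is {\em flat} if, in addition, all derivatives of $\tilde F$ and $\gamma$ of order at most $k$ that involve $\partial_s$ vanish at $s=\pm1$. An input $\Gamma$ is {\em $C^k$-compactifiable} if the system $\dot x=\Gamma(t)$ is.
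\end{defn}

\begin{rmk}
If $\Gamma$ is $C^k$-compactifiable then so is~\eqref{eq:input}, with the same $g$, for every $C^k$-smooth $f$. The converse holds for a single $f$ if, for each sign, the matrices $\partial_\Gamma f(x,\Gamma^\pm)$, $x\in U$, have trivial common kernel. Indeed, $d$ of the functions $f_i(x,\cdot)$ then form a $C^k$ chart near $\Gamma^\pm$. Our theorems are stated for $F$, so they cover degenerate $f$ as well.
\end{rmk}

In this setting, we:
\begin{itemize}
\item Prove in Theorem~\ref{th:C1} an exact criterion for $k=1$. For an input it reads
$$\sum_{n\in\Z}\ \max_{n\le t\le n+1}|\dot\Gamma(t)|<\infty.$$
\item Prove in Theorem~\ref{th:Ck} an exact criterion for every $2\le k\le\infty$.
\end{itemize}
Both criteria are proved in Sec.~\ref{sec:compact}. In Sec.~\ref{sec:examples} we apply them to the following classes of inputs.

\subsection{Motivating Examples}

\subsubsection{Slow drift}
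Often one knows only a monotone bound on a derivative of $\Gamma$. For $k=1$, the iterated logarithms do not exhaust the admissible bounds. For $k\ge2$, one would like a test that does not involve choosing $g$ first. Corollary~\ref{cor:env} identifies all admissible monotone bounds on $\Gamma^{(k)}$.

\subsubsection{Damped oscillations}
The input $t^{-p}\sin(t^q)$ converges for all $p,q>0$, but compactification squeezes infinitely many of its oscillations into a bounded interval. Corollary~\ref{cor:chirp} shows that the result can be made $C^k$-smooth exactly when $p>kq$.

\subsubsection{Pulse trains}
A system may receive disturbances of fixed duration and amplitude $n^{-p}$ at times $n^q$. Monotone bounds ignore the quiet periods between them. Corollary~\ref{cor:pulses} shows that the exact threshold is $p>k\min\{q,k\}$.

\section{Compactification}
\label{sec:compact}

In place of a prescribed family of reference envelopes, we use an envelope built from the system itself.

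\begin{lemma}
\label{lem:env}
{\em (Adapted Envelope.)}
Let $a^{(1)},a^{(2)},\ldots$ be non-negative summable sequences indexed by $\Z$. There is a $C^\infty$-smooth function $\Lambda>0$ with $\int_\R\Lambda=2$ such that, for all $j,p\ge1$,
$$
\lim_{|\xi|\to\infty}\Lambda(\xi)=0,\qquad
\lim_{|\xi|\to\infty}\frac{\Lambda^{(j)}(\xi)}{\Lambda(\xi)}=0,\qquad
\lim_{|n|\to\infty}\frac{a_n^{(p)}}{\min_{[n,n+1]}\Lambda}=0.
$$
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:env}}\\
Choose $\delta_p>0$ so that $b_n=\sum_p\delta_pa_n^{(p)}$ is summable. Choose $R_n\ge1$ with $R_n\to\infty$ as $|n|\to\infty$ and $\sum b_nR_n^2<\infty$. Put
$$
\Lambda(\xi)=\frac1{1+\xi^2}+\sum_{n\in\Z}b_nR_n\sech\Big(\frac{\xi-n}{R_n}\Big).
$$
This function is integrable. Since $|\sech^{(j)}|\le C_j\sech$, the series converges uniformly with all its derivatives, so $\Lambda$ is smooth and tends to zero. For any $n_0$, the $j$-th derivatives of $(1+\xi^2)^{-1}$ and of the terms with $|n|\le n_0$ are $o(\xi^{-2})$. Hence
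$$\limsup_{|\xi|\to\infty}|\Lambda^{(j)}|/\Lambda\le C_j\sup_{|n|>n_0}R_n^{-j},$$
and letting $n_0\to\infty$ gives the second limit. The third follows from $\Lambda\ge b_nR_n\sech(1)$ on $[n,n+1]$. Finally, multiply $\Lambda$ by a constant to make its integral $2$.
\qed

\subsection{Two-Sided Compactification of Class $C^1$}

\begin{theorem}
\label{th:C1}
{\em (Exact Criterion for a $C^1$-smooth Compactified System.)}
Let Assumption~\ref{asmp:F} hold with $k=1$. System~\eqref{eq:ode} is $C^1$-compactifiable if and only if
\begin{equation}
\label{eq:dri}
\sum_{n\in\Z}\ \max_{K\times[n,n+1]}|\partial_tF|<\infty
\quad\mbox{for every compact }K\subset U.
\end{equation}
In that case the compactification can be chosen flat, with $g\in C^\infty$.
\end{theorem}

In other words, the speed $\max_K|\partial_tF|$ must be directly Riemann integrable in the sense of renewal theory~\cite[Ch.XI]{Feller}. Normal inputs satisfy~\eqref{eq:dri} because their speed has an integrable monotone envelope. Integrability of the speed is not enough, even when the speed tends to zero: take $\dot\Gamma$ to consist of bumps of height $1/n$ and width $1/n$ at $t=n$. On the other hand, bumps of bounded width and summable heights satisfy~\eqref{eq:dri} however far apart they are. Thus no pointwise rate of decay is necessary.

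\vspace{3mm}
\noindent{\em Proof of Theorem~\ref{th:C1}}\\
Suppose~\eqref{eq:comp} is $C^1$-smooth and put $M=\max|\gamma'|$. Since $\frac{d}{dt}\ln\dot g=\gamma'(g)$, any two values of $\dot g$ on a unit interval have ratio at most $e^M$. Therefore
$$\max_{[n,n+1]}\dot g\le e^M\big(g(n+1)-g(n)\big).$$
As $\partial_tF=\dot g\,\partial_s\tilde F$, the sum in~\eqref{eq:dri} is at most $2e^M\max_{K\times[-1,1]}|\partial_s\tilde F|$.

Conversely, assume~\eqref{eq:dri}. Fix an exhaustion $K_1\subset K_2\subset\cdots$ of $U$ by compact sets whose interiors cover $U$. Apply Lemma~\ref{lem:env} to $a_n^{(p)}=\max_{K_p\times[n,n+1]}|\partial_tF|$, and set $g(t)=-1+\int_{-\infty}^t\Lambda$. As $s\to\pm1$,
$$
\gamma=\Lambda\to0,\qquad \gamma'=\Lambda'/\Lambda\to0,\qquad
\partial_s\tilde F=\partial_tF/\Lambda\to0,
$$
locally uniformly in $x$. By Assumption~\ref{asmp:F}, $\tilde F$ and $\partial_x\tilde F$ are continuous up to the boundary. The mean value theorem now shows that~\eqref{eq:comp} is $C^1$-smooth and flat.
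\qed

\subsection{Two-Sided Compactification of Class $C^k$}

Let $2\le k\le\infty$. A {\em test pair} $(m,K)$ consists of an integer $2\le m\le k$ and a non-empty compact set $K\subset U$. For a function $y(t)$ with $\dot y\ne0$, we write $\partial_y=\dot y^{-1}\partial_t$ and, given a test pair,
$$
[F]_y(t)=\max\Big\{|\partial_y^j\partial_x^\alpha F(x,t)|^{1/(m-|\alpha|)}:\ x\in K,\ j\ge1,\ j+|\alpha|\le m\Big\}.
$$
The letters $C$ and $c$ denote positive constants. They may depend on the test pair and on the global data, but not on the point or interval under consideration. We write $A\asymp B$ for $cB\le A\le CB$, and $\|\cdot\|_{C^m}$ for the largest supremum norm of the derivatives of orders $0,\ldots,m$. We often use the following consequence of the chain rule, for two coordinates $y,\eta$ and $0<\mu\le C$:
\begin{equation}
\label{eq:chain}
|\partial_\eta^jy|\le C\mu\ \mbox{ for }1\le j\le m
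\quad\Longrightarrow\quad
[F]_\eta\le C\mu^{1/m}[F]_y.
\end{equation}

\subsubsection{Compactified System: Transformation Conditions}

We first replace the existence of limits at $s=\pm1$ by a summability condition in an unbounded coordinate.

\begin{proposition}
\label{prop:tc}
{\em (Transformation Conditions.)}
For $2\le k\le\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] System~\eqref{eq:ode} is $C^k$-compactifiable.
\item[(ii)] There is an increasing $C^{k+1}$ diffeomorphism $\xi:\R\to\R$ such that, for every test pair,
\begin{equation}
\label{eq:lambda}
\sum_{n\in\Z}\ \max_{n\le\xi\le n+1}\lambda<\infty,
\quad\mbox{where}\quad
\lambda=[F]_\xi+\max_{0\le j\le m}|\partial_\xi^j\dot\xi|^{1/(m-1)}.
\end{equation}
\item[(iii)] System~\eqref{eq:ode} has a flat $C^k$-smooth compactification.
\end{itemize}
\end{proposition}

\noindent{\em Proof of Proposition~\ref{prop:tc}}\\
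Clearly (iii) implies (i). Assume (i). Then $g\in C^{k+1}$, because $\dot g=\gamma(g)$. It suffices to define $\xi$ near $t=+\infty$: the other end is symmetric, and a compact part of $\R$ does not affect convergence in~\eqref{eq:lambda}. Note that $\gamma'(1)\le0$.

If $\gamma'(1)=0$, put $\sigma=1-s$ and $\xi=-\ln\sigma$, so that $\partial_\xi=\sigma\partial_s$. Then~\eqref{eq:chain} gives $[F]_\xi\le C\sigma^{1/m}$. Also $\sigma^j|\gamma^{(j)}|\le C\sigma^2$ for $0\le j\le m$, so $\dot\xi=\gamma/\sigma$ satisfies $|\partial_\xi^j\dot\xi|\le C\sigma$.

If $\gamma'(1)<0$, then $\dot g$ decays exponentially. Since $\partial_t=\gamma\partial_s$, we have $|\partial_t^j\partial_x^\alpha F|\le C\dot g$ on $K$ for $j\ge1$ and $j+|\alpha|\le m$. Put $\xi=\ln t$, so that $\partial_\xi=t\partial_t$ and $\dot\xi=e^{-\xi}$. In both cases $\lambda\le Ce^{-\xi/m}$, which proves (ii).

Assume (ii). Apply Lemma~\ref{lem:env} to the sequences in~\eqref{eq:lambda}, for all $m$ and all $K$ in an exhaustion of $U$. Then $\lambda=o(\Lambda(\xi))$ as $|\xi|\to\infty$, for every test pair. Put $s=-1+\int_{-\infty}^{\xi(t)}\Lambda$, so that $\gamma=\Lambda\dot\xi$ and $\partial_s=\Lambda^{-1}\partial_\xi$. By induction,
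$$\partial_s^j=\Lambda^{-j}\sum_{i=1}^jb_{ji}\,\partial_\xi^i,$$
where the $b_{ji}$ are polynomials in the bounded functions $\Lambda^{(l)}/\Lambda$. Hence
\begin{align*}
|\partial_s^j\partial_x^\alpha\tilde F|&\le C\Lambda^{-j}\lambda^{m-|\alpha|}
&&(x\in K,\ j\ge1,\ j+|\alpha|\le m),\\
|\gamma^{(j)}|&\le C\Lambda^{1-j}\lambda^{m-1}&&(0\le j\le m).
\end{align*}
All these bounds tend to zero as $s\to\pm1$. The pure $x$-derivatives extend continuously by Assumption~\ref{asmp:F}. This proves (iii).
\qed

\subsubsection{Compactified System: Exact Existence Criteria}

Proposition~\ref{prop:tc} still involves an unknown change of variable. We now eliminate it in favour of coordinates supplied by the equation.

\begin{defn}
\label{def:cost}
A {\em clock} on an interval $I=[a,b]$, $a<b$, is a function $u\in C^k(\R)$ with $\dot u\ne0$ on $I$. It is {\em natural} if $u(t)=t$, or if $u(t)=F_i(x_0,t)$ for a component $F_i$ and a point $x_0\in U$. Its normalisation is
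$$y(t)=\frac{u(t)-u(a)}{u(b)-u(a)}.$$
Given a test pair, let $\Theta_m(I,u)$ be the largest $\Theta$ such that
\begin{equation}
\label{eq:shift}
\big|\partial_y^j\big(y(t+\tau)-y(t)\big)\big|\le\tfrac12
\quad\mbox{for }t\in I,\ 0\le\tau\le\Theta,\ 0\le j\le m.
\end{equation}
The {\em cost} of $(I,u)$ and the {\em length} of $F$ are
\begin{align*}
\cost_{m,K}(I,u)&=\max\Big\{\max_I\,[F]_y,\ \Theta_m(I,u)^{-1/(m-1)}\Big\},\\
\mathcal L_{m,K}(F)&=\inf\sum_n\cost_{m,K}(I_n,u_n),
\end{align*}
where the infimum is over locally finite covers of $\R$ by compact intervals $I_n$ with natural clocks $u_n$.
\end{defn}

The first entry in the cost measures how much $F$ changes according to the clock. The second measures how fast the clock runs. We have $\Theta_m>0$ by continuity, and $\Theta_m<|I|$ because $y(b)-y(a)=1$. Directly from the definition,
\begin{equation}
\label{eq:mono}
\cost_{m',K'}\le\cost_{m,K}\quad\mbox{if }m'\le m,\ K'\subseteq K\mbox{ and }\cost_{m,K}\le1.
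\end{equation}
For an input, $K$ plays no role and the only natural clocks are $t,\Gamma_1,\ldots,\Gamma_d$. The first of these has
\begin{equation}
\label{eq:timecost}
\cost_m(I,t)=\max\Big\{\max_{1\le j\le m}\Big(|I|^j\max_I|\Gamma^{(j)}|\Big)^{1/m},\ \Big(\frac2{|I|}\Big)^{1/(m-1)}\Big\}.
\end{equation}

\begin{theorem}
\label{th:Ck}
{\em (Exact Criterion for a $C^k$-smooth Compactified System.)}
Let Assumption~\ref{asmp:F} hold with $2\le k\le\infty$. System~\eqref{eq:ode} is $C^k$-compactifiable if and only if
\begin{equation}
\label{eq:crit}
\mathcal L_{m,K}(F)<\infty\quad\mbox{for every test pair }(m,K).
\end{equation}
In that case the compactification can be chosen flat.
\end{theorem}

In other words, if any transformation works, then one can be assembled from pieces of $t$ and of the components of $F$. For finite $k$ it suffices to test $m=k$, by~\eqref{eq:mono}. Since the natural clocks do not depend on $k$, the theorem has the following immediate consequence.

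\begin{corol}
\label{cor:infty}
Let Assumption~\ref{asmp:F} hold with $k=\infty$. If~\eqref{eq:ode} is $C^m$-compactifiable for every finite $m$, by transformations that may depend on $m$, then it is $C^\infty$-compactifiable.
\end{corol}

\subsubsection{From a Compactification to a Cover}

To show that natural clocks suffice, we must control a function near its zeros and near-zeros.

\begin{lemma}
\label{lem:zeros}
Let $\psi\in C^p[-3,3]$ satisfy $\|\psi\|_{C^p}\le M$, and suppose that $|\psi^{(q)}|\ge1/M$ throughout $[-3,3]$ for some $0\le q\le p$. There is a non-empty set $Z$ of at most $C$ points such that $\psi\ne0$ outside $Z$ and
$$\dist(z,Z)^j\,|\psi^{(j)}(z)|\le C|\psi(z)|\quad\mbox{for }1\le j\le p,$$
where $C$ depends only on $p$ and $M$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:zeros}}\\
Let $Z$ consist of $\pm3$ and the zeros of $\psi,\ldots,\psi^{(q-1)}$. By Rolle's theorem, $\psi^{(i)}$ has at most $q-i$ zeros. Write $D(z)=\dist(z,Z)$. We show by downward induction on $i\le q$ that
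$$|\psi^{(i)}(z')|\asymp|\psi^{(i)}(z)|\quad\mbox{whenever }z\notin Z,\ |z'-z|\le D(z)/2.$$
This holds for $i=q$. Suppose it holds for $i+1$. Both $\psi^{(i)}$ and $\psi^{(i+1)}$ have constant sign within distance $D(z)/2$ of $z$. Moving this distance in the direction in which $|\psi^{(i)}|$ decreases, we find
\begin{equation}
\label{eq:step}
|\psi^{(i)}(z)|\ge c\,D(z)\,|\psi^{(i+1)}(z)|.
\end{equation}
Thus $|(\ln|\psi^{(i)}|)'|\le C/D$ outside $Z$, and integration completes the induction. Iterating~\eqref{eq:step} proves the lemma for $j\le q$. For $j>q$, use $|\psi^{(j)}|\le M^2|\psi^{(q)}|$ and $D\le3$.
\qed

\vspace{3mm}
\noindent{\em Proof of Theorem~\ref{th:Ck}: necessity}\\
By Proposition~\ref{prop:tc} we may take the compactification to be flat. Fix a test pair. Enlarging $K$ does not decrease the cost, so we may assume that $K$ is a finite union of closed cubes.

\vspace{2mm}
\noindent{\em Step 1: A local scale.}
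We use a scale function of the type familiar from the work of Fefferman and Phong~\cite{FP}:
$$
\rho(s)=\max\Big\{\max_{0\le j<m}|\gamma^{(j)}(s)|^{1/(m-j)},\
\max_{1\le j<m}\max_{x\in K}|\partial_s^j\tilde F(x,s)|^{1/(m-j)}\Big\}.
$$
It is continuous and positive on $(-1,1)$. Flatness and Taylor's theorem give $\rho(s)\le C(1-|s|)$.

Fix $s_*\in(-1,1)$ and write $\rho=\rho(s_*)$. For $x\in K$ and $s\in[-1,1]$ with $|s-s_*|\le\rho$, we claim that
\begin{equation}
\label{eq:taylor}
\begin{aligned}
|\gamma^{(j)}(s)|&\le C\rho^{m-j}&&(0\le j\le m),\\
|\partial_s^j\partial_x^\alpha\tilde F(x,s)|&\le C\rho^{m-j-|\alpha|}&&(j\ge1,\ j+|\alpha|\le m).
\end{aligned}
\end{equation}
The derivatives of total order $m$ are bounded, so Taylor's theorem at $s_*$ gives the first line and the case $\alpha=0$. For the remaining cases, note that $x$ lies in a cube $Q\subseteq K$ with side $\asymp\rho$. The Taylor polynomial of $\partial_s^j\tilde F(\cdot,s)$ at $x$ of degree $m-j-1$ is $O(\rho^{m-j})$ on $Q$. Rescaling $Q$ to a unit cube and using equivalence of norms on polynomials proves the claim.

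Choose $0<\delta\le1/3$, independent of $s_*$, with two properties. First, $3\delta\rho<1-|s_*|$. Second, a scalar derivative that attains the maximum defining $\rho(s_*)$ keeps at least half its modulus for $|s-s_*|\le3\delta\rho$. This is possible by~\eqref{eq:taylor}. In the coordinate $z=(s-s_*)/(\delta\rho)\in[-3,3]$ we have
\begin{equation}
\label{eq:rescaled}
\dot z=\rho^{m-1}V(z),\qquad V>0,\qquad \|V\|_{C^m}\le C,\qquad [F]_z\le C\rho,
\end{equation}
where $V=\gamma/(\delta\rho^m)$. Lemma~\ref{lem:zeros} applies, with $M$ independent of $s_*$, to one of the following functions.
\begin{itemize}
\item[(A)] $\psi=V$, with $p=m$, if the maximum is attained by a derivative of $\gamma$.
\item[(B)] $\psi=\rho^{-m}\partial_zF_i(x_0,\cdot)$, with $p=m-1$, if it is attained by a derivative of $\tilde F_i(x_0,\cdot)$.
\end{itemize}
Let $Z$ be the resulting set.

For $|z|\le2$ and $0<\epsilon\le1$, we have $0<V(z\pm\epsilon)\le V(z)\pm\epsilon V'(z)+C\epsilon^2$. Taking $\epsilon=\sqrt{V(z)/C}$ gives Glaeser's inequality $|V'|\le C\sqrt V$~\cite{Glaeser}. Hence both summands of the positive function
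$$r(z)=\dist(z,Z)+\sqrt{V(z)}$$
are bounded by $C$ and $C$-Lipschitz on $[-2,2]$.

\vspace{2mm}
\noindent{\em Step 2: One interval.}
Fix $z_*\in[-1,1]$ and put $r_*=r(z_*)$ and $\zeta=(z-z_*)/(\kappa r_*)$. Here $\kappa>0$ is small, and constants do not depend on $\kappa$ until it is fixed below. On $0\le\zeta\le2$ we have $|z|\le2$, and each summand of $r$ changes by at most $r_*/4$. By Glaeser's inequality and~\eqref{eq:rescaled},
\begin{equation}
\label{eq:Vr}
r_*^j\,|V^{(j)}|\le Cr_*^2\quad\mbox{for }0\le j\le m,\ 0\le\zeta\le2.
\end{equation}
We claim that some natural clock $u$ satisfies
\begin{equation}
\label{eq:good}
\partial_zu\ne0,\qquad r_*^{j-1}|\partial_z^ju|\le C|\partial_zu|
\quad\mbox{for }1\le j\le m,\ 0\le\zeta\le2.
\end{equation}
If $\sqrt{V(z_*)}\ge r_*/2$, then $V\ge r_*^2/16$ on this range, so~\eqref{eq:Vr} gives $r_*^j|V^{(j)}|\le CV$. Since $\partial_zt=\rho^{1-m}/V$, we can take $u=t$. Otherwise $\dist(z,Z)\ge r_*/4$ on this range, so $\psi\ne0$ and $r_*^j|\psi^{(j)}|\le C|\psi|$ by Lemma~\ref{lem:zeros}. We then take $u=t$ in case (A), and $u=F_i(x_0,\cdot)$ in case (B).

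Let $I$ be the time interval on which $0\le\zeta\le1$, and write the normalisation of $u$ as $y=P(\zeta)$. Then $P(0)=0$, $P(1)=1$, and $|P^{(j)}|\le C\kappa^{j-1}|P'|$ by~\eqref{eq:good}. It follows that
$$\|P-\mathrm{id}\|_{C^m[0,2]}\le C\kappa.$$
By~\eqref{eq:Vr}, the vector field $\dot\zeta=\rho^{m-1}V/(\kappa r_*)$ has norm at most $C\rho^{m-1}r_*/\kappa$ in $C^m[0,2]$. So, for
$$0\le\tau\le\kappa^2/(\rho^{m-1}r_*),$$
its time-$\tau$ map $\varphi_\tau$ is the time-one map of a vector field of $C^m$ norm at most $C\kappa$. Thus $\varphi_\tau$ maps $[0,1]$ into $[0,2]$, and the variational equations give $\|\varphi_\tau-\mathrm{id}\|_{C^m[0,1]}\le C\kappa$. For $t\in I$,
$$y(t+\tau)=(P\circ\varphi_\tau\circ P^{-1})(y(t)),$$
and this composition is within $C\kappa$ of the identity in $C^m[0,1]$. Fix $\kappa$ so that $C\kappa\le1/2$. Then $\Theta_m(I,u)\ge c/(\rho^{m-1}r_*)$. Moreover $|\partial_y^jz|\le Cr_*$ for $1\le j\le m$, so~\eqref{eq:chain} and~\eqref{eq:rescaled} yield
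\begin{equation}
\label{eq:onecost}
\cost_{m,K}(I,u)\le C\rho\,r_*^{1/m}.
\end{equation}

\noindent{\em Step 3: Summation.}
Set $z_0=-1$ and $z_{l+1}=z_l+\kappa r(z_l)$, stopping once $1$ is reached or passed. This takes finitely many steps because $\min r>0$. Since $r\asymp r(z_l)$ on $[z_l,z_{l+1}]$, the corresponding intervals have total cost at most
$$
C\rho\sum_lr(z_l)^{1/m}\le C\rho\int_{-2}^2r^{1/m-1}\,dz
\le C\rho\int_{-2}^2\dist(z,Z)^{1/m-1}\,dz\le C\rho.
$$
They cover $|s-s_*|\le\delta\rho$ and lie within $|s-s_*|\le\frac23(1-|s_*|)$.

Now let $s_*$ run through the points $s_0=0$ and $s_{\pm(n+1)}=s_{\pm n}\pm\delta\rho(s_{\pm n})$, $n\ge0$. These tend to $\pm1$, since $\rho$ is continuous and positive on $(-1,1)$. We obtain a locally finite cover of the time axis with total cost at most $C\sum_{n\in\Z}\rho(s_n)\le2C/\delta$.
\qed

\subsubsection{From a Cover to a Compactification}

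Neighbouring clocks in a cover need not be related to each other, and their speeds can be very different. We deform each of them near the ends of its interval until it becomes an affine function of time, and join them there.

\vspace{3mm}
\noindent{\em Proof of Theorem~\ref{th:Ck}: sufficiency}\\
Assume~\eqref{eq:crit}. We construct the speed $\omega=\dot\xi$ of a coordinate that satisfies Proposition~\ref{prop:tc}(ii).

\vspace{2mm}
\noindent{\em Step 1: One cover for all test pairs.}
Take an exhaustion $(K_p)_{p\ge1}$ of $U$. Put $m_p=k$ if $k<\infty$, and $m_p=p+1$ otherwise. Let $\mathcal I_p$ be a locally finite cover with finite total $(m_p,K_p)$-cost. Choose $0=R_1<R_2<\cdots\to\infty$ so that, for $p\ge2$, the members of $\mathcal I_p$ that meet $\{|t|\ge R_p\}$ avoid $[-p,p]$ and have total cost at most $2^{-p}$. From $\mathcal I_p$ keep the finitely many members that meet $\{R_p\le|t|\le R_{p+1}\}$. Together they form a locally finite cover of $\R$.

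Delete redundant members one at a time. By local finiteness, what remains is a minimal cover. It can be listed as $I_n=[a_n,b_n]$, $n\in\Z$, with
$$a_n\le b_{n-1}<a_{n+1}\le b_n.$$
Let $\ell_n$ and $\Theta_n$ be the cost and the time $\Theta$ of $(I_n,u_n)$, computed for the test pair of the cover from which it came. Then $\sum\ell_n<\infty$. Inequality~\eqref{eq:shift} holds with $\Theta=\Theta_n$ up to order $2$ for every $n$. For any fixed test pair and all large $|n|$, it holds up to order $m$, and
\begin{equation}
\label{eq:ell}
[F]_y\le\ell_n\ \mbox{ on }I_n,\qquad \Theta_n^{-1}\le\ell_n^{m-1}.
\end{equation}
Let $t_n$ be the midpoint of $I_{n-1}\cap I_n$. The intervals $[t_n,t_{n+1}]\subseteq I_n$ partition $\R$, and $t_{n+1}-t_n\ge|I_n|/2\ge\Theta_n/2$.

\vspace{2mm}
\noindent{\em Step 2: Gaining a derivative.}
The speed of a clock is only $C^{k-1}$-smooth. We recover a derivative by averaging along the flow, a classical device for smoothing generators; see Hart~\cite{Hart}. With $y$ the normalisation of $u_n$, put
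$$
\bar y(t)=\frac1{\Theta_n}\int_0^{\Theta_n}y(t+\tau)\,d\tau,
\quad\mbox{so that}\quad
\dot{\bar y}(t)=\frac{y(t+\Theta_n)-y(t)}{\Theta_n}.
$$
Then $\bar y\in C^{k+1}$. If~\eqref{eq:shift} holds up to order $m$, then on $I_n$
$$|\partial_y^j(\bar y-y)|\le\tfrac12,\qquad|\partial_y^j\dot{\bar y}|\le\tfrac12\Theta_n^{-1}\qquad(0\le j\le m).$$
In particular $\frac12\le\partial_y\bar y\le\frac32$, and $|\partial_{\bar y}^jy|\le C$ for $1\le j\le m$.

Put $\Delta=\bar y(t_{n+1})-\bar y(t_n)\le3/2$ and $y_n=(\bar y-\bar y(t_n))/\Delta$. This maps $[t_n,t_{n+1}]$ onto $[0,1]$, and
$$|\partial_{y_n}^j\dot y_n|=\Delta^{j-1}|\partial_{\bar y}^j\dot{\bar y}|\le C/\Theta_n\qquad(1\le j\le m).$$
The bound $C/\Theta_n$ extends to $j=0$, because $\dot y_n$ takes the value $1/(t_{n+1}-t_n)\le2/\Theta_n$ somewhere. For $m=2$ these bounds hold for every $n$ with an absolute constant $C_0$. Setting $\epsilon_n=C_0/\Theta_n$, we can write
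$$\dot y_n=\epsilon_nv_n(y_n),\qquad v_n\in C^k[0,1],\qquad v_n>0,\qquad\|v_n\|_{C^2}\le1.$$
By~\eqref{eq:chain} and~\eqref{eq:ell}, for each test pair,
\begin{equation}
\label{eq:data}
\|v_n\|_{C^m}\le C,\qquad\epsilon_n\le C\ell_n^{m-1},\qquad[F]_{y_n}\le C\ell_n\ \mbox{ on }[t_n,t_{n+1}].
\end{equation}
Here $C$ has been enlarged to include the finitely many exceptional $n$. Finally, put
$$\theta_n=\tfrac1{32}\min\{\epsilon_{n-1}^{-1},\epsilon_n^{-1}\}.$$
We divide $[t_n,t_{n+1}]$ into two end zones and a middle zone, and define $\omega$ on each. The definitions will not involve the test pair.

\vspace{2mm}
\noindent{\em Step 3: The clock in an end zone.}
Translate $t_n$ to $0$, and write $y,v,\theta$ for $y_n,v_n,\theta_n$. Put
$$r=\max\{\sqrt{v(0)},v'(0)\}\in(0,1].$$
Evaluating $0<v(y)\le v(0)+v'(0)y+y^2/2$ at $y=\sqrt{v(0)}$ shows that $v'(0)\ge-\frac32\sqrt{v(0)}$. Thus
\begin{equation}
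\label{eq:jet}
v(0)\le r^2,\qquad|v'(0)|\le\tfrac32r.
\end{equation}
Set $z=y/r$, $V(z)=r^{-2}v(rz)$ and $S=1/(\epsilon_nr)\ge32\theta$. For $0\le z\le1/4$ we have
$$\dot z=V(z)/S,\qquad z/2\le V\le2,\qquad|V'|\le2,\qquad\|V\|_{C^m}\le C.$$
The upper bounds follow from~\eqref{eq:data},~\eqref{eq:jet} and $|V''|\le1$. For the lower bound, either $V(0)=1$ and $V\ge1-\frac32z-\frac12z^2$, or $V'(0)=1$ and $V\ge z-\frac12z^2$.

Let $t'$ and $t''$ be the times at which $z=1/8$ and $z=1/4$. The {\em left end zone} is $[0,t'']$. The bounds on $V$ give
$$t'\ge S/16\ge2\theta,\qquad S/16\le t''-t'\le2S,\qquad z(t)\le e^{-(t''-t)/(2S)}.$$
Since $|\frac d{dt}\ln V|\le2/S$, for $t\le t''-S$ we have $V(z(t))\le e^2\,(z(t+S)-z(t))$. Hence $V(z(t))\le Ce^{-(t''-t)/(2S)}$ on the whole zone. As $\partial_t=S^{-1}V\partial_z$, it follows that
\begin{equation}
\label{eq:zdecay}
|\partial_t^jz|\le CS^{-j}e^{-(t''-t)/(2S)}\qquad(1\le j\le m).
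\end{equation}
Introduce the local time scale $T$ and the ratio $\mu$:
$$T(t)=\min\{\theta+t,\ S+t''-t\},\qquad\mu=\min\{T/S,\ S/T\}.$$
Using $y=rz$ and $t''-t\ge T-S$ in~\eqref{eq:zdecay}, we obtain
\begin{equation}
\label{eq:mu}
T^j|\partial_t^jy|\le C(T/S)^je^{-T/(2S)}\le C\mu\qquad(1\le j\le m).
\end{equation}

\noindent{\em Step 4: The new coordinate in an end zone.}
Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. With $\chi_1=\chi(t/\theta)$ and $\chi_2=\chi((t-t')/(t''-t'))$, define on $[0,t'']$
$$
\omega=\frac{1-\chi_1}{\theta}
+(\chi_1-\chi_2)\Big(\frac1{\theta+t}+\frac1{S+t''-t}\Big)
+\chi_2\,\frac{\dot y}{y(1-y)}.
$$
This is a convex combination of three speeds. The first occurs only on $[0,\theta]$, where $T\asymp\theta$. The third equals $V(z)/(Sz(1-rz))$ and occurs only on $[t',t'']$, where $T\asymp S$ and $1/8\le z\le1/4$. Consequently,
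$$\omega\asymp T^{-1},\qquad|\partial_t^j\omega|\le CT^{-1-j}\qquad(0\le j\le m).$$
With $\partial_\xi=\omega^{-1}\partial_t$, we therefore have $|\partial_\xi^j\phi|\le C\sum_{i=1}^jT^i|\partial_t^i\phi|$ for any $C^m$ function $\phi$ and $1\le j\le m$. This gives $|\partial_\xi^j\omega|\le C/T$ and, by~\eqref{eq:mu}, $|\partial_\xi^jy|\le C\mu$. By~\eqref{eq:chain} and~\eqref{eq:data}, the function $\lambda$ from~\eqref{eq:lambda} satisfies
$$\lambda\le C\bar\lambda,\qquad\bar\lambda:=\ell_n\mu^{1/m}+T^{-1/(m-1)}.$$
The function $T\ge\theta$ has at most two linear pieces, with slopes $\pm1$. Hence $\ln\bar\lambda$ is $C$-Lipschitz in $\xi$, and its integral over the zone satisfies
\begin{equation}
\label{eq:endint}
\int\bar\lambda\,d\xi\le C\int_\theta^\infty\big(\ell_n\mu^{1/m}+T^{-1/(m-1)}\big)\frac{dT}T
\le C\big(\ell_n+\theta^{-1/(m-1)}\big)\le C(\ell_{n-1}+\ell_n).
\end{equation}
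The zone has $\xi$-length at least $\int_0^\theta\omega\,dt\ge c$.

The {\em right end zone} is constructed in the same way after replacing $t$ by $t_{n+1}-t$, $y$ by $1-y$, and $\theta_n$ by $\theta_{n+1}$. The two zones are disjoint, since they lie in $\{y\le1/4\}$ and $\{y\ge3/4\}$.

\vspace{2mm}
\noindent{\em Step 5: The middle zone.}
On the rest of $[t_n,t_{n+1}]$ put $\nu=y(1-y)$ and $\omega=\dot y/\nu=\epsilon_nv/\nu$. Then $\partial_\xi=\nu\partial_y$, and $|\partial_\xi^j\phi|\le C\sum_{i=1}^j\nu^i|\partial_y^i\phi|$ for $1\le j\le m$.

Here $y\ge r/4$, so~\eqref{eq:jet} gives $v\le Cy^2$ and $|v'|\le Cy$. The same bounds hold with $1-y$ in place of $y$. Hence $\nu^j|v^{(j)}|\le C\nu^2$ for $0\le j\le m$. It follows that $|\partial_\xi^j\omega|\le C\epsilon_n\nu$ for $0\le j\le m$. Also $|\partial_\xi^jy|\le C\nu$ for $1\le j\le m$. Thus $\lambda\le C\bar\lambda$, now with $\bar\lambda:=\ell_n\nu^{1/m}$, and
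\begin{equation}
\label{eq:midint}
\int\bar\lambda\,d\xi\le\ell_n\int_0^1\nu^{1/m-1}\,dy\le C\ell_n.
\end{equation}
Again $\ln\bar\lambda$ is $C$-Lipschitz in $\xi$. The zone contains $1/4\le y\le3/4$, so its $\xi$-length is at least $2\ln3$.

\vspace{2mm}
\noindent{\em Step 6: Summation.}
The formulae for $\omega$ agree near the boundaries of the middle zones, and $\omega=1/\theta_n$ on both sides of $t_n$. Thus $\omega$ is positive and $C^k$-smooth on $\R$. Every zone has $\xi$-length at least $c$, so $\xi(t)=\int_0^t\omega$ is a $C^{k+1}$ diffeomorphism of $\R$.

Consider a zone $J$, viewed as an interval of the $\xi$-axis. The Lipschitz bound on $\ln\bar\lambda$ and the bound $|J|\ge c$ give, whenever $[i,i+1]$ meets $J$,
$$\max_{[i,i+1]\cap J}\bar\lambda\le C\int_{[i-1,i+2]\cap J}\bar\lambda\,d\xi.$$
Summing over $i$ and $J$, and using~\eqref{eq:endint} and~\eqref{eq:midint}, we find
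$$\sum_{i\in\Z}\ \max_{i\le\xi\le i+1}\lambda\le C\sum_{n\in\Z}\ell_n<\infty.$$
This holds for every test pair with the same $\xi$. Proposition~\ref{prop:tc} now provides a flat $C^k$-smooth compactification.
\qed

\subsection{One-Sided Compactification}

Suppose that $F$ has only a future limit and we wish to compactify $[t_-,+\infty)$. Replace $F$ by $\chi(t-t_-+1)F$, with $\chi$ as above. This vector field satisfies Assumption~\ref{asmp:F}, equals $F$ for $t\ge t_-$, and vanishes for $t\le t_--1$. A two-sided compactification of it restricts to a right-sided one of $F$. Conversely, a right-sided transformation can be continued from large $t$ so that it equals $-1+e^t$ near $-\infty$. Hence Theorems~\ref{th:C1} and~\ref{th:Ck}, applied to the modified vector field, give exact criteria for right-sided compactification. The left-sided case follows by reversing time.

\section{Examples of Compactification}
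\label{sec:examples}

In this section $k$ is finite and we consider inputs. An input specified only for large $t$ is continued smoothly so that it vanishes for $t\le0$. For $k\ge2$, formula~\eqref{eq:timecost} shows that a half-line on which $\Gamma$ is constant is covered at finite cost by dyadic intervals. We fix a non-zero $C^\infty$-smooth function $\phi$ with compact support in $(0,1)$.

\subsection{Monotone Envelopes}

\begin{corol}
\label{cor:env}
{\em (Sharp Envelope Test.)}
Let $k\ge1$, and let $a:[0,\infty)\to(0,\infty)$ be non-increasing. Every $C^k$-smooth bi-asymptotically constant input with $|\Gamma^{(k)}(t)|\le a(|t|)$ is $C^k$-compactifiable if and only if
$$\int_0^\infty a(t)^{1/k}\,dt<\infty.$$
\end{corol}

In particular, normality is not necessary even for monotone inputs with monotone speed. To see this, let $A_p$ be a positive non-increasing continuous function that equals $|\frac d{dt}(1/\ln_pt)|$ for large $t$. Choose $\delta_p>0$ so that $a=\sum\delta_pA_p$ converges uniformly and is integrable. Since $A_{p+1}/A_p\to\infty$, an input with $\dot\Gamma(t)=a(|t|)$ is $C^1$-compactifiable but not normal.

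\vspace{3mm}
\noindent{\em Proof of Corollary~\ref{cor:env}}\\
Suppose the integral converges. For $k=1$, apply Theorem~\ref{th:C1}. For $k\ge2$, the numbers $\beta_n=2^na(2^n)^{1/k}$, $n\ge0$, are summable, so $\int_0^\infty t^{k-1}a\,dt<\infty$. Therefore
$$\Gamma(t)-\Gamma^+=\frac{(-1)^k}{(k-1)!}\int_t^\infty(\tau-t)^{k-1}\Gamma^{(k)}(\tau)\,d\tau,$$
because the difference of the two sides is a polynomial that tends to zero. On $I_n=[2^n,2^{n+1}]$, differentiation gives
$$|I_n|^j|\Gamma^{(j)}|\le C\sum_{i\ge n}2^{(n-i)j}\beta_i^k\qquad(1\le j\le k).$$
By~\eqref{eq:timecost},
$$\cost_k(I_n,t)\le C2^{-n/(k-1)}+C\sum_{i\ge n}2^{(n-i)/k}\beta_i,$$
which is summable in $n$. The past is treated in the same way, and Theorem~\ref{th:Ck} applies.

Suppose the integral diverges. Put $a_n=\min\{a(n+1),n^{-k}\}$. Then $a_n\to0$, and $\sum a_n^{1/k}=\infty$ by Cauchy condensation. For small $c>0$, the input $\Gamma(t)=c\sum_{n\ge1}a_n\phi(t-n)$ obeys the envelope and vanishes near every integer. If $\Gamma\circ h$ were $C^k$-smooth on $[-1,1]$, Taylor's theorem would give $a_n^{1/k}\le C(g(n+1)-g(n))$. The right side is summable, a contradiction.
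\qed

\subsection{Damped Oscillations}

\begin{corol}
\label{cor:chirp}
Let $k\ge1$ and $p,q>0$. An input equal to $t^{-p}\sin(t^q)$ for large $t$ is $C^k$-compactifiable if and only if $p>kq$.
\end{corol}

\noindent{\em Proof of Corollary~\ref{cor:chirp}}\\
For large $t$ we have $|\Gamma^{(k)}|\le Ct^{-p+k(q-1)}$, so Corollary~\ref{cor:env} gives sufficiency. Necessity is the fractional variation argument of~\cite{LP,Leb}. Suppose $G=\Gamma\circ h$ is $C^k$-smooth on $[-1,1]$. Put $\tau_n=(n\pi)^{1/q}$ and $J_n=g([\tau_n,\tau_{n+k}])$. For large $n$, Rolle's theorem gives a zero of each of $G,\ldots,G^{(k-1)}$ in $J_n$. Hence $cn^{-p/q}\le\max_{J_n}|G|\le C|J_n|^k$. Since $\sum|J_n|\le2k$, we must have $p>kq$.
\qed

\subsection{Pulse Trains}

\begin{corol}
\label{cor:pulses}
Let $k\ge1$, $p>0$ and $q\ge1$. The input
$$\Gamma(t)=\sum_{n\ge1}n^{-p}\phi(t-n^q)$$
is $C^k$-compactifiable if and only if $p>k\min\{q,k\}$.
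\end{corol}

In other words, an isolated pulse of amplitude $a$ costs $a^{1/k^2}$, rather than the $a^{1/k}$ suggested by fractional variation. The difference comes from the smoothness of $\gamma$. For $k^2<p<q$, the input is $C^k$-compactifiable although $t\,\dot\Gamma(t)$ is unbounded. None of the iterated logarithms used in~\cite{WXJ,CD} then gives even a $C^1$-smooth system.

\vspace{3mm}
\noindent{\em Proof of Corollary~\ref{cor:pulses}}\\
For $k=1$, the sum in~\eqref{eq:dri} is comparable to $\sum n^{-p}$. Let $k\ge2$. If $p>kq$, use Corollary~\ref{cor:env} with $a(t)=C(1+t)^{-p/q}$. If $q>k$ and $p>k^2$, choose $\beta>1$ with $\beta k^2\le p$ and $\beta(k-1)\le q-1$, and put $T_n=n^{\beta(k-1)}$. Then $(n+1)^q-n^q\ge2T_n$. By~\eqref{eq:timecost}, each of the intervals $[n^q,n^q+T_n]$ and $[n^q+T_n,(n+1)^q]$ costs at most $Cn^{-\beta}$. Theorem~\ref{th:Ck} gives sufficiency.

Now let $p\le k\min\{q,k\}$, and let $|\phi|$ attain its maximum at $t_*$. Suppose an interval $I$ contains the point $n^q+t_*$ exactly for $n_1\le n\le n_2$. Since $\dot\Gamma$ vanishes at these points, the only natural clock on $I$ is $t$. We claim that
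\begin{equation}
\label{eq:harm}
\cost_k(I,t)\ge c\sum_{n=n_1}^{n_2}\frac1n.
\end{equation}
If $|I|<2$, the cost is at least $1$ and the sum has at most two terms. Otherwise $I$ contains $[n_1^q,n_1^q+t_*]$ or $[n_1^q+t_*,n_1^q+1]$. As $\phi^{(k)}$ does not vanish identically on $[0,t_*]$ or on $[t_*,1]$,
$$\cost_k(I,t)\ge c\max\big\{|I|\,n_1^{-p/k},\ |I|^{-1/(k-1)}\big\}.$$
If $n_1=n_2$, the geometric mean of these two terms with weights $1/k$ and $(k-1)/k$ is $n_1^{-p/k^2}\ge1/n_1$. If $n_1<n_2$, then $|I|\ge(n_2-n_1)n_1^{q-1}$, so the first term is at least $(n_2-n_1)/n_1$. This proves~\eqref{eq:harm}. Every cover therefore has infinite cost, and Theorem~\ref{th:Ck} gives necessity.
\qed

\subsection{The Need for $\Gamma$ as a Clock}

The covers constructed so far use only the clock $t$. The other natural clocks are local versions of the $\Gamma$-compactification of~\cite[Sec.4.1]{WXJ}, and they cannot be omitted from Theorem~\ref{th:Ck}.

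Let $\Gamma(t)=1/\ln t$ for large $t$. The transformation $s=1-\Gamma(t)$ gives $\gamma(s)=(1-s)^2e^{-1/(1-s)}$ near $s=1$, so $\Gamma$ is $C^\infty$-compactifiable. However, $|\Gamma^{(k)}(t)|\asymp t^{-k}(\ln t)^{-2}$. For large $a$, formula~\eqref{eq:timecost} then gives
$$\cost_k([a,b],t)\ge\frac{c\,(b-a)}{a(\ln a)^{2/k}}\ge c\int_a^b\frac{dt}{t(\ln t)^{2/k}}.$$
Thus, for every $k\ge2$, each cover that uses only the clock $t$ has infinite cost.

\section{Conclusion}

We have settled the existence problem for smooth compactification in the framework of~\cite{WXJ}, for general asymptotically autonomous vector fields:
\begin{itemize}
\item A $C^1$-smooth compactification exists exactly when the speed of the vector field is directly Riemann integrable in time, locally uniformly in $x$ (Theorem~\ref{th:C1}).
\item For $2\le k\le\infty$, a $C^k$-smooth compactification exists exactly when the lengths $\mathcal L_{m,K}(F)$ are finite (Theorem~\ref{th:Ck}). There is no additional obstruction at infinite order (Corollary~\ref{cor:infty}).
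\item Whenever a compactification exists, it can be chosen flat.
\end{itemize}
The necessity statements concern transformations of the form $(x,t)\mapsto(x,g(t))$. They do not address compactifications that also change the $x$-coordinates or add more than one dimension. Those extensions, and the real-analytic case, are left open here.

\begin{thebibliography}{99}

\bibitem{AGJ}
J.~Alexander, R.~Gardner and C.~Jones.
A topological invariant arising in the stability analysis of travelling waves.
{\em J. Reine Angew. Math.}, 410:167--212, 1990.

\bibitem{BKM}
A.~Behtash, S.~Kamata and M.~M.~Martinez.
Conley index theory for asymptotically autonomous systems and UV-to-IR connections.
arXiv:2611.08591, 2026.

\bibitem{CD}
S.~Chen and J.~Duan.
$C^k$ extension and invariant manifolds for the compactification of nonautonomous systems with autonomous limits.
arXiv:2307.11329, 2023.

\bibitem{DZ}
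J.~Duda and L.~Zaj\'\i\v{c}ek.
Curves in Banach spaces which allow a $C^2$ parametrization.
arXiv:math/0603735.

\bibitem{FP}
C.~Fefferman and D.~H.~Phong.
On positivity of pseudo-differential operators.
{\em Proc. Natl. Acad. Sci. USA}, 75:4673--4674, 1978.

\bibitem{Feller}
W.~Feller.
{\em An Introduction to Probability Theory and Its Applications}, Vol.~II.
Wiley, second edition, 1971.

\bibitem{Glaeser}
G.~Glaeser.
Racine carr\'ee d'une fonction diff\'erentiable.
{\em Ann. Inst. Fourier}, 13:203--210, 1963.

\bibitem{Hart}
D.~Hart.
On the smoothness of generators.
{\em Topology}, 22:357--363, 1983.

\bibitem{JK}
C.~Jones and T.~K\"upper.
On the infinitely many solutions of a semilinear elliptic equation.
{\em SIAM J. Math. Anal.}, 17:803--835, 1986.

\bibitem{LP}
M.~Laczkovich and D.~Preiss.
$\alpha$-variation and transformation into $C^n$ functions.
{\em Indiana Univ. Math. J.}, 34:405--424, 1985.

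\bibitem{Leb}
V.~V.~Lebedev.
Homeomorphisms of an interval and smoothness of a function.
{\em Math. Notes}, 40:713--719, 1986.

\bibitem{Markus}
L.~Markus.
Asymptotically autonomous differential systems.
In {\em Contributions to the Theory of Nonlinear Oscillations III}, pages 17--29. Princeton University Press, 1956.

\bibitem{WXA}
S.~Wieczorek, C.~Xie and P.~Ashwin.
Rate-induced tipping: thresholds, edge states and connecting orbits.
{\em Nonlinearity}, 36:3238, 2023.

\bibitem{WXJ}
S.~Wieczorek, C.~Xie and C.~K.~R.~T.~Jones.
Compactification for asymptotically autonomous dynamical systems: theory, applications and invariant manifolds.
{\em Nonlinearity}, 34:2970, 2021. arXiv:2001.08733.

\end{thebibliography}

\end{document}
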